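# A Wronskian proof of the Chen–Liu theorem on $N$-Koszul algebras of finite global dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Liu proved that a nontrivial $N$-Koszul algebra with $N\ge3$, finite global dimension $d$, and the Hilbert series of a weighted polynomial ring has $N=d=3$. We give a self-contained proof of about a page, by reducing one $2\times2$ Wronskian modulo a prime factor of $N$. The same argument shows that finite Gelfand–Kirillov dimension, in place of the Hilbert series hypothesis, already forces $N=3$ and GK dimension $3$.

## 1. Introduction

Let $\Bbbk$ be a field. Let $A=\Bbbk\oplus A_1\oplus A_2\oplus\cdots$ be a graded $\Bbbk$-algebra with every $A_i$ finite-dimensional, and let $h_A(t)=\sum_i(\dim A_i)t^i$. Following Berger [B1], $A$ is *$N$-Koszul* if $\operatorname{Tor}^A_i(\Bbbk,\Bbbk)$ is concentrated in degree $\nu(i)$ for all $i$, where
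$$\nu(2j)=jN,\qquad \nu(2j+1)=jN+1.$$
The algebras $\Bbbk$ and $\Bbbk[x]$ are $N$-Koszul for every $N$. We call them *trivial*; they are also excluded in [CL].

**Theorem A** (Chen–Liu [CL, Theorem 1.2]). *Let $N\ge3$, and let $A$ be a nontrivial $N$-Koszul algebra of finite global dimension $d$. Suppose that*
$$h_A(t)=\prod_{i=1}^m(1-t^i)^{-n_i}\quad\text{for some integers } n_i\ge0. \tag{H}$$
*Then $N=3$ and $d=3$.*

The statement in [CL] also assumes that $\Bbbk$ has a finite free resolution. This is automatic here (see §2.1).

### Previous results

Under these hypotheses, Kabbaj [Ka, Theorem 1.2] proved that $N$ is prime, that $d\equiv3\pmod 4$, and that $d\ge(2^N-4)/N+1$. He conjectured, in particular, that $N=d=3$. Nakamura [Na] proved $N=d=3$ under the extra assumption that the pole of $h_A$ at $t=1$ has order greater than $(21d+1)/22$.

The only proof of the full theorem that we know of is that of Chen and Liu. It starts from Kabbaj's results, so that $N=p$ is prime. A cyclotomic norm then shows that the sum of the even Betti numbers is a power $p^a$. The case $a=1$ is treated directly. The case $a\ge2$ is excluded using vanishing moments, iterated finite differences and a $p$-adic induction, with a separate argument for $p=3$.

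### What is new

Section 2 gives a new proof of Theorem A. It rests on one congruence, Lemma 1, which comes from a single differentiation. The proof uses no induction and no case distinction. It does not use Kabbaj's theorem, and it never needs $N$ to be prime. Its only algebraic inputs are the standard facts about minimal resolutions recalled in §2.1.

Lemma 1 also applies without (H). In Section 3, which is not needed for Theorem A, we use it to prove the following result, which appears to be new.

**Theorem B.** *Let $N\ge3$, and let $A$ be a nontrivial $N$-Koszul algebra of finite global dimension and finite Gelfand–Kirillov dimension. Then $N=3$ and $\operatorname{GKdim}A=3$.*

### Sources of the ideas

The decomposition (1) below and its symmetry, the comparison of coefficients of $t^2$, and the evaluation at a root of unity all appear in [Ka, §3]. We reprove them, in a line or two each. Chen and Liu already played the order of vanishing at $t=1$ against divisibility by $p$, by different means. The fact that a Wronskian loses at most one order of vanishing is the classical device behind the Mason–Stothers theorem [Ma, St].

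## 2. Proof of Theorem A

### 2.1. The polynomial $1/h_A$

Let $N\ge3$, and let $A$ be a nontrivial $N$-Koszul algebra of finite global dimension $d$. Put $\beta_i=\dim\operatorname{Tor}_i^A(\Bbbk,\Bbbk)$. This number is finite, because $\operatorname{Tor}_i$ lies in a single degree and the bar complex is finite-dimensional in each degree.

The minimal graded free resolution of $\Bbbk$ has $i$-th term $A(-\nu(i))^{\beta_i}$, and its length is the global dimension (see, for example, [B2]). So $\beta_i>0$ exactly for $0\le i\le d$. Taking the alternating sum of Hilbert series in this resolution gives
$$f(t):=\frac1{h_A(t)}=\sum_{i=0}^d(-1)^i\beta_it^{\nu(i)}=G(t^N)-tH(t^N), \tag{1}$$
where $G(u)=\sum_j\beta_{2j}u^j$ and $H(u)=\sum_j\beta_{2j+1}u^j$.

Since $\operatorname{Tor}_1^A(\Bbbk,\Bbbk)=A_{\ge1}/A_{\ge1}^2$, the algebra $A$ is generated by $\beta_1$ elements of degree one. The nontrivial graded algebras with at most one generator are the $\Bbbk[x]/(x^r)$ with $r\ge2$, and these have infinite global dimension. Hence
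$$G(0)=1,\qquad H(0)=\beta_1\ge2,\qquad G(1)>0. \tag{2}$$

### 2.2. A congruence

Call a polynomial $f$ of degree $D$ *symmetric* if $t^Df(1/t)=\pm f(t)$. Products of binomials $1-t^i$, and products of cyclotomic polynomials, are symmetric.

**Lemma 1.** *Let $N\ge3$, and let $G,H\in\mathbb Z[u]$ satisfy $G(0)=1$ and $H(0)\neq0$. Suppose that $f(t)=G(t^N)-tH(t^N)$ is symmetric and divisible by $(t-1)^n$, where $n\ge1$. Then, for every prime $p$ dividing $N$,*
$$(t^N-1)^{\lfloor n/2\rfloor}\ \text{ divides }\ f(t)\ \text{ in }\ \mathbb F_p[t].$$

*Proof.* The polynomial $f$ has nonzero terms in degrees $0$ and $1$, hence in degrees $D=\deg f$ and $D-1$. All its exponents are $0$ or $1$ modulo $N$, and $N\ge3$, so $D=kN+1$ for some $k$. Comparing the terms with exponent $1$ modulo $N$ in $t^Df(1/t)=\pm f(t)$ gives $H(u)=\mp u^kG(1/u)$. Therefore $G$ and $H$, reduced modulo $p$, vanish to the same order $e$ at $u=1$.

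Put $P(t)=G(t^N)$. Differentiation gives
$$P'(t)f(t)-P(t)f'(t)=W(t^N),\qquad\text{where }\ W=GH+Nu\,(GH'-G'H)\in\mathbb Z[u].$$
The left side vanishes to order at least $n-1$ at $t=1$. In characteristic zero, the substitution $u=t^N$ preserves the order of vanishing at $1$. So $(u-1)^{n-1}$ divides $W$ in $\mathbb Q[u]$, and, being monic, it divides $W$ in $\mathbb Z[u]$.

But $W\equiv GH\pmod p$. Hence $2e\ge n-1$, that is, $e\ge\lfloor n/2\rfloor$. Modulo $p$, the polynomial $(t^N-1)^e$ divides both $G(t^N)$ and $H(t^N)$, so it divides $f$. $\square$

### 2.3. Conclusion of the proof

By (H), $f(t)=\prod_i(1-t^i)^{n_i}$. Put $n=\sum_in_i$. Since $N\ge3$, equation (1) gives $f\equiv1-\beta_1t\pmod{t^3}$. Comparing the coefficients of $t$ and $t^2$, we get
$$n_1=\beta_1\ge2,\qquad n_2=\binom{n_1}{2}\ge1,\qquad\text{and so}\qquad n\ge3. \tag{3}$$

Let $p$ be a prime factor of $N$, and let $\omega\in\mathbb C$ be a primitive $p$-th root of unity. From $f(1)=0$ we get $H(1)=G(1)$. Hence
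$$f(\omega)=(1-\omega)\,G(1)\neq0.$$
Thus $n_i=0$ whenever $p\mid i$. In particular $p\ge3$, because $n_2\ge1$.

It also follows that each of the $n$ factors $1-t^i$ of $f$ still has a simple zero at $t=1$ modulo $p$. So $f$ vanishes there to order exactly $n$ modulo $p$. On the other hand, $t^N-1=(t^{N/p}-1)^p$ in $\mathbb F_p[t]$. Lemma 1 therefore gives
$$n\ \ge\ p\lfloor n/2\rfloor\ \ge\ \tfrac32(n-1),$$
so $n\le3$. By (3),
$$f(t)=(1-t)^2(1-t^2)=1-2t+2t^3-t^4.$$
By (1), $f$ has exactly $d+1$ nonzero terms, and the third has degree $N$. Hence $d=3$ and $N=3$. This proves Theorem A. $\blacksquare$

*Example.* For the cubic Artin–Schelter regular algebras of dimension three [AS], we have $G=1+2u$, $H=2+u$ and $W=2(u-1)^2$. Here $p=3$, $e=1$ and $n=3$, so the estimates above are equalities.

## 3. A further application: proof of Theorem B

Keep the notation of §2.1, and assume that
$$\operatorname{GKdim}A=\limsup_{j\to\infty}\frac{\log\dim(A_0\oplus\cdots\oplus A_j)}{\log j}$$
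is finite. Let $n$ be the order of vanishing of $f$ at $t=1$. Write $\Phi_m$ for the $m$-th cyclotomic polynomial.

**Step 1. Up to sign, $f$ is a product of cyclotomic polynomials, and $\operatorname{GKdim}A=n$.**

This is well known (cf. [SZ, §2]), and we recall the proof. The series $h_A$ converges for $|t|<1$, so $f$ has no zero there. Thus $t^{\deg f}f(1/t)$ is a monic integer polynomial whose roots are nonzero and lie in the closed unit disc. By Kronecker's theorem [Kr], the roots of any such polynomial are roots of unity. This proves the first assertion.

The coefficients of $h_A$ are nonnegative, so $|h_A(r\zeta)|\le h_A(r)$ for $0<r<1$ and $|\zeta|=1$. Hence every root of $f$ has multiplicity at most $n$. In particular $n\ge1$, since $f$ is not constant. The partial fraction expansion of $h_A(t)/(1-t)$ now gives $\dim(A_0\oplus\cdots\oplus A_j)\sim cj^n$ with $c>0$. This proves the second assertion.

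**Step 2. $n\ge2$.**

Suppose $n=1$. Then all roots of $f$ are simple, so $1-t^M=f(t)Q(t)$ for some $M\ge1$ and some polynomial $Q$. We have $\deg f\ge2$, because $1-\beta_1t$ does not vanish at $1$. So $\deg Q\le M-2$, and the coefficient of $t^{M-1}$ in $h_A=Q/(1-t^M)$ is zero.

Since $A$ is generated in degree one, $A_j=0$ for all $j\ge M-1$. This is impossible, because $h_A$ has a pole.

**Step 3. Removing the common factor of $G$ and $H$.**

Let $C$ be the greatest common divisor of $G$ and $H$ in $\mathbb Z[u]$. As $G(0)=1$, we may take $C(0)=1$. Write $G=CG_0$ and $H=CH_0$, and put
$$f_0(t)=\frac{f(t)}{C(t^N)}=G_0(t^N)-tH_0(t^N).$$
Since $G(1)>0$, we have $C(1)\neq0$. Hence
$$f_0(t)=\pm(t-1)^n\prod_j\Phi_{m_j}(t)\qquad\text{with all } m_j>1,$$
and Lemma 1 applies to $f_0$.

Distinct complex roots of $f_0$ have distinct $N$-th powers. Indeed, if two of them had the same $N$-th power $z$, then the linear polynomial $G_0(z)-tH_0(z)$ would have two roots. Then $z$ would be a common root of the coprime polynomials $G_0$ and $H_0$.

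Suppose that a prime $p$ divides both $N$ and some $m=m_j$. Then the $p$-th power map is injective on primitive $m$-th roots of unity, so Euler's function satisfies $\varphi(m)\le\varphi(m/p)$. This forces $p=2$ and $m/2$ odd. Also $m\ne2$, since otherwise $1$ and $-1$ would be roots of $f_0$ with the same $N$-th power. So, for every prime $p\mid N$,
$$\text{no } m_j \text{ is a power of } p,\ \text{ and if } p \text{ is odd, no } m_j \text{ is divisible by } p. \tag{4}$$

**Step 4. Applying Lemma 1.**

Let $q>1$ be a power of a prime $p$, with $q\mid N$. For $m>1$, the value $\Phi_m(1)$ is $\ell$ if $m$ is a power of a prime $\ell$, and is $1$ otherwise. So, by (4), $f_0$ vanishes to order exactly $n$ at $t=1$ modulo $p$. Since $t^N-1=(t^{N/q}-1)^q$ in $\mathbb F_p[t]$, Lemma 1 gives
$$q\lfloor n/2\rfloor\le n. \tag{5}$$

As $N\ge3$, some such $q$ is at least $3$. Together with $n\ge2$, inequality (5) then forces $n=3$. It now says that every prime power dividing $N$ is at most $3$. So $N=3$ or $N=6$.

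If $N=6$, then Lemma 1 with $p=2$ shows that $t^6-1$ divides $f_0$ in $\mathbb F_2[t]$. An element of order $3$ in $\mathbb F_4^\times$ is then a root of some $\Phi_{m_j}$, and hence of $t^{m_j}-1$. So $3\mid m_j$, contradicting (4).

Therefore $N=3$ and $\operatorname{GKdim}A=n=3$. $\blacksquare$

Artin–Schelter regular algebras have finite global dimension and finite GK dimension by definition [AS]. Theorem B therefore has the following consequence.

**Corollary.** *There is no nontrivial $N$-Koszul Artin–Schelter regular algebra with $N\ge4$. Every nontrivial $3$-Koszul Artin–Schelter regular algebra has GK dimension $3$. In particular, it has global dimension $3$ if its global and GK dimensions agree.*

Nakamura [Na, Corollary 0.8] obtained $N=d=3$ for Artin–Schelter regular algebras that satisfy both (H) and $\operatorname{GKdim}A=d$. By Theorem A and the corollary, either assumption alone suffices.

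We do not claim that $d=3$ in the full generality of Theorem B. The polynomial
$$(1-t)^2(1-t^2)(1+t^3)=1-2t+3t^3-3t^4+2t^6-t^7$$
has the form (1) with $N=3$ and $d=5$, and our argument does not decide whether it comes from an algebra.
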